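\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Exact crossover from RKKY oscillations to the Kondo screening cloud
in a Luttinger liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The screening cloud of a magnetic impurity in a Luttinger liquid is
studied analytically. Outside the cloud, the $2k_F$ correlation between
impurity and electron spins decays with the exponent $(3+g_c)/2$, rather
than $(1+g_c)/2$, and its amplitude is fixed by the impurity
susceptibility. When the charge mode is pinned at the impurity, we solve
the SU(2)-invariant problem exactly in the scaling limit. The whole
crossover from RKKY to Kondo behavior follows in closed form at any
temperature. So do the spin polarization and the Friedel oscillation, in
any magnetic field.
\end{abstract}
\maketitle

A magnetic impurity polarizes the metal in which it is embedded. Close to
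the impurity, the polarization is the $2k_F$-periodic
Ruderman-Kittel-Kasuya-Yosida (RKKY) pattern that couples distant moments
\cite{rkky}. At low temperatures and beyond the Kondo length $\xi_K$, the
moment is screened and the pattern changes its character. The competition
between these regimes is central to the magnetism of heavy fermion
compounds. It is especially pronounced in quantum wires and spin chains,
where correlations make the $2k_F$ response strongly singular.

For uncorrelated electrons, the scaling form and the asymptotics of the
screening cloud are known \cite{sorensen,barzykin}, and the crossover has
been computed numerically \cite{borda}. Closed expressions exist for the
nonoscillating longitudinal correlations at Toulouse points, where the
exchange is strongly anisotropic \cite{toulouse}. For a Luttinger liquid
with charge interaction constant $g_c$, Egger and Schoeller \cite{es}
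derived the RKKY law $x^{-g_c}$ and found a Knight shift that grows with
distance. From Monte Carlo (MC) data they inferred that the
impurity-electron spin correlation decays as $x^{-(1+g_c)/2}$ for
$x\gg\xi_K$. Later work includes numerical studies of Hubbard chains
\cite{hubbard} and a strong-coupling calculation of the asymptotic
exponent in XXZ chains \cite{fh}. To our knowledge, the $2k_F$ crossover
function has not been obtained for any SU(2)-invariant Kondo model.

In this Letter, we calculate this function exactly for a Luttinger liquid
whose charge mode is pinned at the impurity, see Eqs.~(\ref{main}) and
(\ref{mainzero}). The tool is an operator identity that expresses the
interacting fields at any distance through free ones. It also gives the
full Knight shift and Friedel profiles. We then return to the unpinned
model of Ref.~\cite{es} and derive its asymptotic law, including the
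amplitude, for all $0<g_c<1$. The exponent is $(3+g_c)/2$, and the plateau
in the MC data is explained as a thermal effect.

We work with the bosonized Hamiltonian \cite{haldane,es}
\begin{equation}
H_0=\sum_{j=c,s}\frac{v_j}{2}\int dx\,
\left[g_j\Pi_j^2+g_j^{-1}(\partial_x\theta_j)^2\right],
\end{equation}
where $g_s=1$ and units are such that $\hbar=k_B=v_s=1$. As in
Ref.~\cite{es}, bulk backscattering and Umklapp processes are omitted. Let
$\Theta_j=\sqrt{2\pi}\,\theta_j$, let $\Phi_s$ be the field dual to
$\Theta_s$, and let $a$ be the short-distance cutoff. The $2k_F$ physics
of the spin sector is carried by a scalar $\epsilon$ and a vector
$\vec n$,
\begin{align}
\epsilon\pm in^3&=\sqrt{2/a}\;e^{\pm i\Theta_s},\nonumber\\
n^\pm=n^1\pm in^2&=\sqrt{2/a}\;e^{\pm i\Phi_s}.
\end{align}
Klein factors are understood, so that all four fields commute at equal
times. Each field $O\in\{\epsilon,n^\alpha\}$ has the free correlator
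\begin{align}
\langle O(x,t)O(0,0)\rangle&=[h(x+t-i0)\,h(x-t+i0)]^{-1/2},\nonumber\\
h(u)&=\sinh(\pi Tu)/\pi T. \label{free}
\end{align}
The spin density and the $2k_F$ charge density are
\begin{align}
\vec s(x)&=\vec M(x)+\frac{\cos[2k_Fx+\Theta_c]}{\pi\sqrt{2a}}\,\vec n(x),
\nonumber\\
\delta\rho(x)&=\frac{2\sin[2k_Fx+\Theta_c]}{\pi\sqrt{2a}}\,\epsilon(x),
\label{dens}
\end{align}
with the smooth magnetization $M^z=\partial_x\Theta_s/2\pi$. A
spin-$\frac12$ impurity is coupled through
$H_I=J\,\vec s(0)\cdot\vec S$, with $J>0$. A uniform field $B$ adds
$-BS^z_{\rm tot}$.

The screening cloud is measured by $C(x)$, the $2k_F$ part of
$\langle s^z(x)S^z\rangle$ at $B=0$. The Knight shift is proportional to
the local susceptibility $\partial\langle s^z(x)\rangle/\partial B$, whose
$2k_F$ part we call $\chi(x)$. We also need the impurity susceptibility
$\chi_K=\partial\langle S^z\rangle/\partial B$ at $T=B=0$. For $x>0$ we
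follow Ref.~\cite{es} and write
\begin{align}
C(x)&=-\frac{\cos[2k_Fx]}{2\pi a}\,W_c(x)W_s(x)\,D(x),\label{param}\\
W_j(x)&=\left[\frac{a}{v_j\,h(2x/v_j)}\right]^{g_j/2}.\nonumber
\end{align}
Here $W_j=|\langle e^{i\Theta_j(x)}\rangle|$ for a field that is fixed at
the origin. The problem is to find $D(x)$.

Consider first the case where $\Theta_c(0)$ is pinned to zero below some
energy $\omega_p$. This happens in three situations.
(i) For any $g_c$, the half-line $x>0$ may form a Coulomb-blockaded island
with charging energy $E_C\Theta_c^2(0)/\pi^2$, as in Matveev's model
\cite{matveev}. The charge sector is then Gaussian, with
$\omega_p=2g_cE_C/\pi$.
(ii) For $g_c<1/2$, a $4k_F$ impurity potential $-V\cos[2\Theta_c(0)]$
with $V>0$ is relevant and pins the field \cite{kf}. The minima
$\Theta_c(0)=0$ and $\pi$ give identical observables. For $g_c<1/3$, the
dimension $2g_c$ of this term is below the dimension $(1+g_c)/2$ of the
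$2k_F$ terms, so it dominates at weak coupling.
(iii) For $g_c\to0$, no additional term is needed. The free action of
$\Theta_c(0)$ is proportional to $|\omega|/g_c$ and freezes all nonzero
frequencies. The static mode is pinned by the exchange energy itself,
which is proportional to $-J^2\ln(1/J)\cos^2\Theta_c(0)$.

Below $\omega_p$, the factor $\cos[2k_Fx+\Theta_c]$ in Eq.~(\ref{dens})
averages to $W_c\cos[2k_Fx]$, and similarly for the sine. The exchange
becomes
\begin{equation}
H_I=\lambda\,\vec n(0)\cdot\vec S,\qquad
\lambda=\frac{J\langle\cos\Theta_c(0)\rangle}{\pi\sqrt{2a}}. \label{model}
\end{equation}
This term has dimension $1/2$ and defines the scale
$T_K=1/\xi_K=\pi\lambda^2/2$. We take the scaling limit $J\to0$ at fixed
$x/\xi_K$, $T/T_K$ and $B/T_K$, in which all omitted terms drop out.
Forward exchange is marginal and has the vanishing coefficient $J$.
Fluctuations of $\cos\Theta_c(0)$ give an operator of dimension $5/2$. An
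inversion-symmetric $2k_F$ potential, $\epsilon\sin\Theta_c$, has
dimension $3/2$, and the phase slips in case (ii) have dimension
$1/2g_c>1$. Up to logarithmic corrections, Eq.~(\ref{model}) also
describes a spin attached to one site of a Heisenberg chain \cite{ea92}.

To solve Eq.~(\ref{model}), we use the interaction picture and abbreviate
$n^\alpha(t)=n^\alpha(0,t)$. Heisenberg operators carry a subscript $H$.
Every field $O$ is built from one right-moving and one left-moving
exponential of dimension $1/4$. Exchanging two such exponentials gives a
phase $\exp[\pm\frac{i\pi}{2}\,{\rm sgn}\,u]$, where $u$ is the difference
of their light-cone coordinates. The total exchange phase is $+1$ at equal
times and changes sign when one light cone is crossed, so
\begin{equation}
O(x,0)\,n^\alpha(t)={\rm sgn}(x-|t|)\;n^\alpha(t)\,O(x,0). \label{cone}
\end{equation}
The singularities on the light cone are integrable inverse square roots
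and produce no contact terms. At $x=0$, the only singular term in
$n^\alpha(t)n^\beta(t')$ is the pole
$\delta_{\alpha\beta}/i(t-t'-i0)$. Hence
\begin{equation}
\{n^\alpha(t),n^\beta(t')\}=2\pi\delta_{\alpha\beta}\,\delta(t-t').
\label{anti}
\end{equation}

Let $P$ be the operator that shifts both $\Theta_s$ and $\Phi_s$ by $\pi$.
It satisfies $P^2=1$, commutes with $H_0$ and $\vec S$, and reverses the
sign of every $O$. Then $\gamma^\alpha=2S^\alpha P$ and
$\zeta^\alpha=in^\alpha P$ are mutually anticommuting Majorana fermions,
with $(\gamma^\alpha)^2=1$, and
\begin{equation}
H_I=-\frac{i\lambda}{2}\sum_{\alpha=1}^3\zeta^\alpha\gamma^\alpha .
\end{equation}
Majorana representations of this kind are familiar from two-channel Kondo
problems \cite{matveev,majorana}. Here no anisotropy is required. The
equations of motion are $\dot\gamma^\alpha_H=\lambda\zeta^\alpha_H$ and,
by Eq.~(\ref{anti}),
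$\zeta^\alpha_H=\zeta^\alpha-(\pi\lambda/2)\gamma^\alpha_H$. Thus
$\gamma_H^\alpha$ relaxes at the rate $T_K$. We switch on the coupling in
the remote past, with the electrons in thermal equilibrium. Since there is
no bound state, the system reaches equilibrium, and
$\gamma_H^\alpha(t)=i\,d^\alpha(t)P$ with
\begin{equation}
d^\alpha(t)=\lambda\int_{-\infty}^{t}dt'\,e^{-T_K(t-t')}\,n^\alpha(t').
\label{ddef}
\end{equation}
From $S^z=-\frac i2\gamma^1\gamma^2$ and $P=-i\gamma^1\gamma^2\gamma^3$ we
obtain
\begin{equation}
S^z_H(t)=-\tfrac i2\,d^1(t)d^2(t),\quad
P_H(t)P=d^1(t)d^2(t)d^3(t). \label{spin}
\end{equation}

This does not yet give $C(x)$, because $\vec n(x)$ at $x\neq0$ is not a
polynomial in the fermions. The difficulty is removed by Eq.~(\ref{cone}).
Let $U(t)$ be the evolution operator from the remote past to the time $t$,
so that $O_H(x,0)=U^\dagger(0)O(x,0)U(0)$. For $-x<t<0$, the field
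$O(x,0)$ commutes with $H_I(t)$, and $U(0)$ can be replaced by $U(-x)$. At
all earlier times it anticommutes with $H_I(t)$, just as $P$ does.
Therefore $O(x,0)U(-x)=PU(-x)P\,O(x,0)$, and $O_H(x,0)=P_H(-x)P\,O(x,0)$.
With Eq.~(\ref{spin}) we arrive at the identity
\begin{equation}
O_H(x,0)=d^1(-x)\,d^2(-x)\,d^3(-x)\,O(x,0). \label{identity}
\end{equation}
All orders in $\lambda$ have been summed, and only free fields appear on
the right.

The remaining averages are Gaussian. The Zeeman term commutes with the
Hamiltonian, $S^z$, $\epsilon$ and $n^3$, so it need only be included in
the initial state. There it shifts $\Theta_s$ by $Bx$ and multiplies
$n^\pm(t)$ by $e^{\pm iBt}$. Let $X$ be a product of equally many fields
$n^+(t_i)$ and $n^-(t_i)$, and take $\eta=\pm$ and $p>0$. Then
\begin{align}
\bigl\langle X\,n^3(-x-p)\,(\epsilon+i\eta n^3)(x,0)\bigr\rangle
&=-\eta\,e^{i\eta Bx}\,b(p)\,\langle X\rangle_\eta,\nonumber\\
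b(p)&=[h(p)h(p+2x)]^{-1/2}, \label{gauss}
\end{align}
where $\langle\cdots\rangle_\eta$ obeys Wick's theorem with
\begin{align}
\langle n^\pm(t)n^\mp(t')\rangle_\eta&=
\frac{2e^{\pm iB(t-t')}}{i\,h(t-t'-i0)}
\left[\frac{r(t')}{r(t)}\right]^{\pm\eta},\nonumber\\
r(t)&=\left[\frac{h(x+t-i0)}{h(x-t+i0)}\right]^{1/2}. \label{twist}
\end{align}
To see this, note that the contraction of the last two fields in
Eq.~(\ref{gauss}) follows from Eq.~(\ref{free}), whose value at $t=-x-p$
is $ib(p)$. The contraction of $\Phi_s$ with $\Theta_s$, both at the
origin, is time independent and drops out. The contraction of
$\Phi_s(0,t)$ with $\Theta_s(x,0)$ multiplies $n^\pm(t)$ by
$r(t)^{\mp\eta}$. The sign of this exponent is fixed by the expansion
$n^+(t)n^-(t')=2/i(t-t')+4\pi M^z(0,t)+\dots$. Finally, the contractions
within $X$ form the Cauchy determinant of free fermions.

The time integral in $d^3(-x)$ now gives the factor $\lambda f(T_K)$,
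where
\begin{equation}
f(z)=\int_0^\infty dp\,e^{-zp}\,b(p)
=e^{zx}Q_{z/2\pi T-1/2}(\cosh2\pi Tx) \label{fdef}
\end{equation}
and $Q$ is the Legendre function of the second kind. At $T=0$, one has
$f(z)=e^{zx}K_0(zx)$, with the modified Bessel function $K_0$. It is
convenient to define
\begin{equation}
F(x)=\sqrt{T_K\,h(2x)/\pi}\;f(T_K), \label{Fdef}
\end{equation}
so that $\lambda f(T_K)=\sqrt{2/a}\,W_sF$. The function $F$ is known from
the magnetization of the critical Ising model in a boundary field and from
the spinless Friedel oscillation at $g=1/2$ \cite{ising}.

We now evaluate the cloud, setting $B=0$. Equation (\ref{twist}) and the
addition theorem
\begin{equation}
h(x+t)h(x-t')-h(x+t')h(x-t)=h(2x)h(t-t') \label{add}
\end{equation}
give the contractions
\begin{align}
\langle n^1(t)n^1(t')\rangle_\eta&=\langle n^2(t)n^2(t')\rangle_\eta
=G(t,t'),\nonumber\\
\langle n^1(t)n^2(t')\rangle_\eta&=-\langle n^2(t)n^1(t')\rangle_\eta
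\nonumber\\
&=-\tfrac{\eta}{2}\,h(2x)\,c(t)c(t').\label{mixed}
\end{align}
Here $c(t)$ is the free correlator (\ref{free}), and
\begin{equation}
G(t,t')=\frac{r(t)/r(t')+r(t')/r(t)}{2i\,h(t-t'-i0)}.
\end{equation}
By Eqs.~(\ref{spin}), (\ref{identity}) and (\ref{gauss}), the correlator
$\langle S_H^z(t)n_H^3(x,0)\rangle$ equals $\lambda f(T_K)/2$ times the
average over $\eta$ of
$\langle d^1(t)d^2(t)d^1(-x)d^2(-x)\rangle_\eta$. The two Wick terms with
mixed contractions cancel, since the mixed contraction in
Eq.~(\ref{mixed}) factorizes. What remains is
\begin{align}
\langle S_H^z(t)\,n_H^3(x,0)\rangle&=-\tfrac12\lambda f(T_K)\,\mu(t)^2,
\nonumber\\
\mu(t)&=\langle d^1(t)d^1(-x)\rangle_\eta. \label{ct}
\end{align}

The double integral $\mu(0)$ can be reduced by symmetry. For $|t|<x$, the
two operators in Eq.~(\ref{ct}) commute. Time reversal, under which both
are odd, then makes their correlator even in $t$, so that
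$\mu(0)\dot\mu(0)=0$. Both factors are analytic in $T_K>0$, and $\mu(0)$
does not vanish identically because $C(x)\neq0$ in first order. Hence
$\dot\mu(0)=0$. On the other hand, Eq.~(\ref{ddef}) gives
\begin{equation}
\dot\mu(0)=-T_K\,\mu(0)+\lambda^2\int_x^\infty dw\,e^{-T_K(w-x)}\,G(0,-w).
\end{equation}
Using $r(0)=1$ and $r(-w)=-i[h(w-x)/h(w+x)]^{1/2}$, we find
\begin{equation}
G(0,-w)=\frac{h(x)\,h'(w)}{h(w)\sqrt{h(w)^2-h(x)^2}}. \label{gzero}
\end{equation}
The substitution $h(w)=h(x)/\sin\vartheta$ turns $G(0,-w)\,dw$ into
$-d\vartheta$. Writing $m=\mu(0)$ and inserting Eq.~(\ref{ct}) into
Eq.~(\ref{param}), we obtain our main result,
\begin{align}
D(x)&=F(x)\,m(x)^2,\label{main}\\
m(x)&=\frac2\pi\int_0^{\pi/2}d\vartheta\;e^{-T_K(w_\vartheta-x)},\nonumber
\end{align}
where $\sinh(\pi Tw_\vartheta)=\sinh(\pi Tx)/\sin\vartheta$. It holds for
all $x/\xi_K$ and $T/T_K$. At $T=0$, with $y=x/\xi_K$, it reads
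\begin{equation}
D=\Bigl(\frac2\pi\Bigr)^{5/2}\sqrt y\;e^{3y}K_0(y)
\left[\int_y^\infty du\,K_0(u)\right]^2. \label{mainzero}
\end{equation}

For $y\ll1$, Eq.~(\ref{mainzero}) gives
$D\simeq\sqrt{2y/\pi}\,\ln(1/y)$, in agreement with first-order
perturbation theory. This is the RKKY regime,
$C\propto-J\cos[2k_Fx]\,x^{-g_c/2}\ln(\xi_K/x)$. Pinning halves the
exponent of Ref.~\cite{es}, and screening cuts off the logarithm. For
$y\gg1$, we find $D\simeq2/\pi y$, so there is no plateau at $T=0$.

At finite temperature, $D(x)$ does approach a plateau for $x\gg1/\pi T$.
In this limit Eq.~(\ref{fdef}) becomes a beta function, and
$e^{-T_K(w_\vartheta-x)}\to(\sin\vartheta)^{2\nu}$ with $\nu=T_K/2\pi T$.
The plateau value is
\begin{equation}
D_0=\frac{\sqrt\nu}{\pi}
\left[\frac{\Gamma(\nu+1/2)}{\Gamma(\nu+1)}\right]^3. \label{plateau}
\end{equation}
It behaves as $\sqrt{T_K/2T}$ for $T\gg T_K$ and as $2T/T_K$ for
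$T\ll T_K$. Upon cooling, $D_0$ therefore grows at weak coupling and falls
at strong coupling. The same two trends were seen in the simulations of
the unpinned model \cite{es}.

Next we derive the asymptotic law without pinning, for $0<g_c<1$. The
input is the established strong-coupling fixed point \cite{kondoll}. Below
$T_K\sim J^{2/(1-g_c)}$, the impurity is screened and the wire is cut into
two half-lines with open ends. The leading irrelevant operators are
tunneling across the cut, of dimension $(1+1/g_c)/2$, and operators of
dimension two. At this fixed point,
$\langle e^{i\Theta_s(x)}\rangle=-W_s$ and
$\langle e^{i\Theta_c(x)}\rangle=W_c$. A possible scattering phase shifts
the argument $2k_Fx$ equally in $C(x)$ and $\delta\rho(x)$. The
fluctuations of the spin field obey
\begin{equation}
\langle\delta\Theta_s(x)\,\delta\Theta_s(x')\rangle
=\ln\frac{h(x+x')}{h(|x-x'|)}. \label{dirichlet}
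\end{equation}

As Barzykin and Affleck did for the Fermi liquid \cite{barzykin}, we
expand $S^z$ in boundary operators. The triplet operators of lowest
dimension are $M^z(0^\pm)$, which have dimension one. Spin-dependent
tunneling has the larger dimension $(1+1/g_c)/2$. Reflection symmetry
makes the two leading coefficients equal, and the response
$\langle M^z\rangle=B/2\pi$ fixes their value,
\begin{equation}
S^z\to\pi\chi_K\,[M^z(0^+)+M^z(0^-)]. \label{expansion}
\end{equation}
Equation (\ref{dirichlet}) then gives
$\langle S^z\delta\Theta_s(x)\rangle=\pi\chi_KT\coth(\pi Tx)$. Since the
field is Gaussian,
$\langle S^z\sin\Theta_s\rangle=\langle S^z\delta\Theta_s\rangle
\langle\cos\Theta_s\rangle$, and
\begin{equation}
D(x)\simeq2\pi\chi_KT\coth(\pi Tx),\quad x\gg\xi_K,\;\;T\ll T_K.
\label{general}
\end{equation}
Tunneling changes the charge of each half-line and contributes only in
second order. Up to logarithms, the relative corrections are therefore of
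order $(\xi_K/x)^\kappa$ and $(T/T_K)^\kappa$, with
$\kappa=\min(1,1/g_c-1)$. For $\xi_K\ll x\ll1/T$, we obtain
\begin{equation}
C(x)\simeq-\frac{2\chi_K}{\pi a^2}\,\cos[2k_Fx]
\left(\frac{2x}{a}\right)^{-(3+g_c)/2}. \label{law}
\end{equation}
The limits $g_c\to1$ and $g_c\to0$ reproduce the exponent $2$ of the Fermi
liquid \cite{barzykin} and the exponent $3/2$ of the Heisenberg chain
\cite{fh}.

The exponent $(1+g_c)/2$ would require a term of dimension zero in
Eq.~(\ref{expansion}), that is, an unscreened moment. Equation
(\ref{general}) shows how it can nevertheless appear in a simulation. The
function $D(x)$ falls as $1/x$ and levels off near $x=1/\pi T$, which is
well below the thermal length $1/T$. The plateau $D_0=2\pi\chi_KT$
disappears only as $T\to0$.

Equation (\ref{general}) also provides an independent check of the exact
solution, which flows to the same open ends. Setting $r=1$ in
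Eq.~(\ref{twist}) and using Eq.~(\ref{spin}), one finds
$\langle S^z\rangle=\pi^{-1}\arctan(B/T_K)$ at $T=0$, so that
$\chi_K=1/\pi T_K$. For large $T_K$, we have $F\to1$, and $m$ is dominated
by $w\to x$ in Eq.~(\ref{gzero}). This gives
$m^2\to(2T/T_K)\coth(\pi Tx)$, in agreement with Eq.~(\ref{general}),
including its amplitude.

Finally, we calculate the Friedel oscillation and the spin polarization of
the pinned model in an arbitrary field. Equations (\ref{identity}) and
(\ref{gauss}) give
$\langle(\epsilon+in^3)_H\rangle=-\sqrt{2/a}\,W_sZ$, where
$Z=e^{iBx}F\Sigma$ and $\Sigma=\langle d^1(-x)d^2(-x)\rangle_+$. Thus
\begin{align}
\langle\delta\rho(x)\rangle&=-\frac{2\sin[2k_Fx]}{\pi a}\,W_cW_s\,
{\rm Re}\,Z,\nonumber\\
\langle s^z(x)\rangle_{2k_F}&=-\frac{\cos[2k_Fx]}{\pi a}\,W_cW_s\,
{\rm Im}\,Z. \label{profiles}
\end{align}
To evaluate $\Sigma$, put $R(p)=[h(p)/h(p+2x)]^{1/2}$ and
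$A_\pm=[R(q)/R(p)]^{\pm1}/h(q-p)$. From Eq.~(\ref{twist}),
\begin{multline}
\Sigma=\frac{T_K}{\pi}\int_0^\infty\!dp\int_0^\infty\!dq\;e^{-T_K(p+q)}
\bigl\{(A_+-A_-)\cos[B(q-p)]\\
+i\,(A_++A_-)\sin[B(q-p)]\bigr\}. \label{double}
\end{multline}
The addition theorem (\ref{add}) gives $A_+-A_-=h(2x)b(p)b(q)$. Hence
${\rm Re}\,\Sigma=T_K\,h(2x)|f(z)|^2/\pi$, where $z=T_K+iB$. For the
imaginary part we use
\begin{equation}
\partial_pA_-+\partial_qA_+=\frac{h(2x)}{2}
\bigl[b(p)\,\partial_xb(q)-b(q)\,\partial_xb(p)\bigr]. \label{flux}
\end{equation}
Differentiation shows that both sides equal
\[
\frac{h(2x)\,h(q-p)\,b(p)\,b(q)}{2\,h(p+2x)\,h(q+2x)}.
\]
We multiply Eq.~(\ref{flux}) by $E=e^{-T_K(p+q)}\sin[B(q-p)]$ and
integrate by parts. There are no boundary terms, because $A_-$ vanishes at
$p=0$, $A_+$ vanishes at $q=0$, and $EA_\pm$ is regular at $p=q$. The left
side becomes $\pi\,{\rm Im}\,\Sigma-B\,h(2x)|f(z)|^2$, and the right side
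becomes $h(2x)\,{\rm Im}[f(z)\partial_xf(z^*)]$. Therefore
\begin{equation}
Z=\frac{h(2x)}{\pi}\,F\,e^{iBx}
\Bigl\{z\,|f(z)|^2+i\,{\rm Im}\bigl[f(z)\,\partial_xf(z^*)\bigr]\Bigr\}
\label{Z}
\end{equation}
for all $x$, $T$ and $B$.

At $B=0$, Eq.~(\ref{Z}) reduces to $Z=F^3$. The Friedel oscillation thus
builds up over the length $\xi_K$ to the open-boundary form
\cite{friedel}, with exponent $(1+g_c)/2$. It decays one power more slowly
than $C(x)$. At $T=0$ and $x\gg\xi_K$, one finds
$Z\to\exp[i(Bx+\pi\langle S^z\rangle)]$, as required by the Friedel sum
rule for spin. To obtain the $T=0$ Knight shift, we insert
$f=e^{zx}K_0(zx)$ and expand to first order in $B$, using $K_0'=-K_1$ and
$(yK_1)'=-yK_0$. The result is
\begin{multline}
\chi(x)=-\frac{\cos[2k_Fx]}{2\pi}\left(\frac{2x}{a}\right)^{(1-g_c)/2}\\
\times\left(\frac{2y}{\pi}\right)^{3/2}e^{3y}\,K_0(y)\,K_1(y)^2 .
\label{knight}
\end{multline}
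For $y\gg1$, the second line tends to unity, and we recover the growing
Knight shift of Refs.~\cite{es,ea95}. For $y\ll1$, Eq.~(\ref{knight})
becomes $\chi(x)=4\chi_KC(x)$, which is the RKKY pattern of a moment with
susceptibility $\chi_K$.

In summary, the $2k_F$ spin correlation around a screened impurity in a
Luttinger liquid decays as $x^{-(3+g_c)/2}$. Its ratio to the envelope of
the Friedel oscillation is determined by the impurity susceptibility
alone. With the charge mode pinned, the identity (\ref{identity}) yields
the screening cloud, the Knight shift and the Friedel oscillation at all
distances and temperatures, with SU(2) symmetry intact. For an unpinned
charge mode at finite $g_c$ we have determined only the asymptotic law,
and the full crossover function remains an open problem.

\end{document}
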